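\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem{letthm}{Theorem}
\renewcommand*{\theletthm}{\Alph{letthm}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the growth of local intersection multiplicities]{On the growth of local
intersection multiplicities: a short proof of a theorem of Gignac}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gignac's theorem that the local intersection multiplicities of
two holomorphic curve germs can grow arbitrarily fast when one of them is iterated by the
map $(x^2-y^4,y^4)$. The curves are obtained by extracting square roots and applying
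Montel's theorem, and the multiplicities are read off from a difference of two squares.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ and $D$ be holomorphic curve germs at the origin of $\C^2$, and let
$f\colon(\C^2,0)\to(\C^2,0)$ be a finite holomorphic germ. The local intersection
multiplicity $\mu(n):=C\cdot f^n(D)$ measures how closely the $n$th image of $D$ follows
$C$. V.~I.~Arnold conjectured that these numbers admit an exponential bound as soon as
they are all finite, see \cite[\S5]{Arn93} and \cite[problem 1994-49]{Arn04}. For
invertible $f$ he showed that they are even bounded, a result later reproved and extended
by Seigal and Yakovenko \cite{SY}. W.~Gignac \cite{Gig} disproved the conjecture by means
of the following theorem, and it is the purpose of this note to give a simpler proof of it.

\begin{letthm}[Gignac]\label{thmA}
Let $f(x,y)=(x^2-y^4,y^4)$. For every function $\nu\colon\N\to\R$ there are smooth
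holomorphic curve germs $C$ and $D$ at $0\in\C^2$ for which $\mu(n)=C\cdot f^n(D)$ is
finite for all $n\geq0$ and exceeds $\nu(n)$ for infinitely many $n$.
\end{letthm}

Here $\N=\{0,1,2,\ldots\}$, and $f^n(D)$ is the image germ with its reduced structure.
For our curves the cycle $f^n_*D$ equals $4^nf^n(D)$, so the theorem holds with that
convention as well. The complementary results of \cite{Gig}, on generic intersections,
are not discussed here.

The proof in \cite[\S\S1--2]{Gig} builds a family of formal curves, indexed by binary
sequences, from a recursion on Taylor coefficients. Their invariance and their
intersection multiplicities are derived from this recursion, and their convergence is then
established by an inductive majorization of the coefficients, which rests on a convolution
inequality. A second construction is sketched in \cite[\S3]{Gig}. It blows up twice and
adapts Yamagishi's Cantor bouquets of stable manifolds \cite{Yam}, see also \cite{Shi}.
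More recently, Dujardin, Favre and Ruggiero \cite{DFR} have described such bouquets for a
large class of skew products, which includes $f$ (see \cite[\S6.2.1]{DFR}). They work on
the Berkovich line, and obtain convergence by showing that a graph transform on a suitable
blowup is a contraction.

The proof below uses no coefficients, no blowups and no contraction estimate. It is based
on the functional equation
\begin{equation}\label{main}\tag{$*$}
u_n(y)^2=1+y^4u_{n+1}(y^4)\qquad(n\geq0),
\end{equation}
which says that $f$ maps the curve $x=y^2u_n(y)$ onto the curve $x=y^2u_{n+1}(y)$. We use
it twice.
\begin{enumerate}
\item[1.] Solving \eqref{main} for $u_n$ amounts to taking a square root, which preserves
the bound $|u|\leq2$. By compactness, there is a holomorphic solution with any prescribed
signs $u_n(0)=\pm1$. This is done in \S1.
\item[2.] Subtracting the equations for two solutions gives a difference of two squares,
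which determines their order of contact. This proves Theorem~\ref{thmA} in \S2.
\end{enumerate}
The only result we quote is Montel's theorem \cite[Theorem 14.6]{Rud}: a uniformly bounded
sequence of holomorphic functions on a disc has a subsequence that converges locally
uniformly to a holomorphic function.

The map $f$, the curves themselves, and the idea of coding them by sequences with long
constant blocks are all due to Gignac. Pulling back graphs is Hadamard's classical method,
used in this setting in \cite{Yam, DFR}, and replacing contraction by compactness is a
standard device. Our contribution is only the observation that, once the problem is written
as \eqref{main}, the two steps above are all that is needed.

\section{The construction of the curves}

Let $\Delta=\{y\in\C:|y|<1/2\}$, and note that $y^4\in\Delta$ whenever $y\in\Delta$.

\begin{lem}\label{lem}
For every sequence of signs $\eps_n\in\{1,-1\}$, $n\geq0$, there are holomorphic functions
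$u_n\colon\Delta\to\C$ that satisfy \eqref{main} and $u_n(0)=\eps_n$ for all $n$.
\end{lem}

\begin{proof}
Let $B$ be the set of holomorphic functions $u$ on $\Delta$ with $|u|\leq2$. If $u\in B$,
then $|y^4u(y^4)|<1$ on $\Delta$. Hence the principal square root $\sqrt{1+y^4u(y^4)}$
again belongs to $B$, and it takes the value $1$ at $y=0$. For each $N\geq1$ we may
therefore define $u_{n,N}\in B$ by setting $u_{n,N}=0$ for $n\geq N$ and
\[
u_{n,N}(y)=\eps_n\sqrt{1+y^4u_{n+1,N}(y^4)}\qquad\text{for }n=N-1,\ldots,1,0.
\]
These functions satisfy the $n$th equation of \eqref{main} and $u_{n,N}(0)=\eps_n$ whenever
$N>n$. By Montel's theorem and a diagonal extraction, there is a sequence $N_k\to\infty$
along which $u_{n,N_k}$ converges, for every $n$, to a holomorphic function $u_n$. Both
conditions pass to the limit.
\end{proof}

For $u$ holomorphic on $\Delta$, let $\Gamma(u)$ be the germ at the origin of the smooth
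curve $x=y^2u(y)$. If the functions $u_n$ satisfy \eqref{main}, then
\[
f\bigl(y^2u_n(y),\,y\bigr)=\bigl(y^4(u_n(y)^2-1),\,y^4\bigr)
=\bigl((y^4)^2u_{n+1}(y^4),\,y^4\bigr).
\]
Since $y\mapsto y^4$ maps discs centered at $0$ onto discs centered at $0$, it follows that
\begin{equation}\label{image}
f(\Gamma(u_n))=\Gamma(u_{n+1}).
\end{equation}

\section{Orders of contact and the proof of Theorem A}

Write $\ord$ for the order of vanishing at $y=0$. Substituting the parametrization of
$\Gamma(u)$ into the equation of $\Gamma(v)$ gives
\begin{equation}\label{mult}
\Gamma(v)\cdot\Gamma(u)=2+\ord(u-v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Choose integers $0=n_0<n_1<n_2<\cdots$ with $n_{k+1}-n_k>\nu(n_k)$ for all $k$. Put
$\eps_n=-1$ if $n$ is one of $n_1-1,\,n_2-1,\ldots$, and $\eps_n=1$ otherwise.
Lemma~\ref{lem} provides a solution $(u_n)$ of \eqref{main} with $u_n(0)=\eps_n$, and a
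solution $(v_n)$ with $v_n(0)=1$ for all $n$. Let $C=\Gamma(v_0)$ and $D=\Gamma(u_0)$. By
\eqref{image} and \eqref{mult}, we have $\mu(n)=2+\ord(u_n-v_0)$.

Fix $n$, and let $d\geq0$ be the least integer with $\eps_{n+d}=-1$; it exists because
infinitely many signs are negative. Put $w_j=u_{n+j}-v_j$. Subtracting the equations
\eqref{main} for $u_{n+j}$ and $v_j$, we get
\begin{equation}\label{squares}
\bigl(u_{n+j}(y)+v_j(y)\bigr)\,w_j(y)=y^4\,w_{j+1}(y^4).
\end{equation}
For $j<d$ the first factor equals $2$ at $y=0$, so $\ord w_j=4+4\ord w_{j+1}$. Moreover
$\ord w_d=0$, since $w_d(0)=-2$. Descending from $j=d$ to $j=0$, we find
\begin{equation}\label{formula}
\mu(n)=2+\ord w_0=2+(4+4^2+\cdots+4^d),
\end{equation}
where the sum in parentheses is empty if $d=0$. In particular $\mu(n)$ is finite, and
$\mu(n)\geq d+1$. For $n=n_k$ we have $d=n_{k+1}-1-n_k$, and therefore
$\mu(n_k)\geq n_{k+1}-n_k>\nu(n_k)$ for every $k$.
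\end{proof}

\begin{rem}
Although the proof does not need it, the solution in Lemma~\ref{lem} is unique. Indeed, for
two solutions with the same signs, \eqref{squares} with $n=0$ gives
$\ord w_j=4+4\ord w_{j+1}$ for every $j$, which forces all of these orders to be infinite.
The functions $u_{0,N}$ thus converge without extraction, and $\Gamma(u_0)$ is the curve
\[
x=\eps_0\,y^2\sqrt{1+\eps_1y^4\sqrt{1+\eps_2y^{16}\sqrt{1+\eps_3y^{64}\sqrt{1+\cdots}}}}\,.
\]
For $\eps_n=(-1)^{s_n+1}$ this is the curve called $C_s$ in \cite{Gig}, and
\eqref{formula} agrees with the value $\frac13(4^{d+1}+2)$ found there.
\end{rem}

\begin{rem}
The same proof applies to the cubic map $(x^2-y^2,y^3)$, another member of the class
studied in \cite{DFR}. One uses the curves $x=yu_n(y)$ and the equation
$u_n(y)^2=1+yu_{n+1}(y^3)$, and \eqref{formula} becomes $\mu(n)=1+(1+3+\cdots+3^{d-1})$,
which is still at least $d+1$.
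\end{rem}

\end{document}
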